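\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\K}{\mathbb K}
\newcommand{\DC}{\mathcal D}
\newcommand{\HC}{\mathcal H}
\newcommand{\NC}{\mathcal N}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title[Which $z$-measures are Pfaffian]
{The $z$-measures on partitions and their $q$-deformations are
Pfaffian exactly for $\theta=\frac12,1,2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the $z$-measures on partitions with a Jack parameter
$\theta>0$, and their Macdonald deformations with $t=q^\theta$. We
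prove that such a measure with full support defines a Pfaffian point
process if and only if $\theta\in\{\frac12,1,2\}$. For $\theta=2$ and
$\theta=\frac12$ we compute the correlation kernel in terms of basic
hypergeometric series, for all complex $z,z'$ and all $0<q\le1$. This
extends a theorem of Strahov, which treats $\theta=2$, $q=1$ and
admissible $z,z'$. We also construct Pfaffian Jack measures with
$\theta=2,\frac12$ outside the family of $z$-measures, and
non-Pfaffian Jack measures for every $\theta\ne1$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Much of what is known about the local structure of random partitions
rests on determinantal and Pfaffian formulae for correlation
functions. A basic example comes from the harmonic analysis on the
infinite symmetric group, where Kerov, Olshanski and Vershik
\cite{KOV} found the $z$-measures. Borodin and Olshanski \cite{BO00}
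showed that these measures give determinantal processes with a
hypergeometric kernel, and Okounkov \cite{Ok} extended the
determinantal property to all Schur measures.

The $z$-measures have a deformation with a parameter $\theta>0$, in
which Jack functions take the place of Schur functions; see Kerov
\cite{Ke}, and Borodin and Olshanski \cite{BO05}. The number $2\theta$
plays the role of the parameter $\beta$ of random matrix theory.
Strahov \cite[Theorem 2.11]{S10} proved that for $\theta=2$ the
correlation functions are Pfaffians, and expressed the kernel through
Gauss hypergeometric functions. His theorem concerns admissible
parameters: $z,z'$ are nonreal and conjugate, or they are real and lie
between the same two consecutive integers. The case $z'=z-1$ had been
treated in \cite{S08}. In \cite{SL} the $z$-measures with
$\theta=2,\frac12$ were written as Pfaffian $L$-ensembles in
Frobenius-type coordinates, which gives the kernel as the inverse of
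an infinite matrix. For the related ensembles with finitely many
particles see Borodin and Strahov \cite{BS09}, Forrester and Li
\cite{FL}, and Tierz \cite{Ti}.

It is natural to ask how far the Pfaffian structure extends. One can
pass from Jack to Macdonald functions, one can vary $\theta$, and one
can change the specializations. The analogy with random matrices
suggests that only $\theta=\frac12,1,2$ can occur. A proof, however,
has to exclude every possible kernel, and we know of no earlier result
of this kind; for the Gaussian $\beta$-ensembles a similar question is
mentioned as open in \cite{EJS}. Gorbunov \cite[Question 6.1]{Go} asks
for which specializations the Jack measures with $\theta=2,\frac12$
are Pfaffian.

In the present paper we settle the first two questions for
$z$-measures with full support. We compute the kernels at the
Macdonald level $t=q^2$ and $t=q^{1/2}$, with no restriction on
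$z,z'$. We then prove that for $\theta\notin\{\frac12,1,2\}$ no kernel
exists. On the third question we show that adding a variable to one of
the specializations preserves the Pfaffian property for $\theta=2$,
and generically destroys it for every $\theta\ne1,2$. After
transposition of diagrams this shows that $\theta=1$ is the only value
for which all Jack measures are Pfaffian.

\section{Definitions and the main results}

\subsection{The $z$-measures with the parameters $\theta$ and $q$}
Our notation for partitions and symmetric functions follows Macdonald
\cite{Mac}, and $\Y$ is the set of all Young diagrams. Fix $\theta>0$
and $0<q\le1$, and put $t=q^\theta$. Set
\[
[s]=\frac{q^{s/2}-q^{-s/2}}{q^{1/2}-q^{-1/2}},\qquad
[s]_n=\prod_{i=0}^{n-1}[s+i],\qquad
[s]_{-n}=\prod_{i=1}^{n}\frac1{[s-i]}\qquad(n\ge0),
\]
where $[s]=s$ if $q=1$. We write $[n]!=[1]_n$, and $1/[n]!=0$ for
$n<0$. A box $\square=(i,j)$ of $\lambda$ has content
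$c(\square)=j-1-\theta(i-1)$, arm $a=\lambda_i-j$ and leg
$l=\lambda'_j-i$. Set
\[
[z]_\lambda=\prod_{\square\in\lambda}[z+c(\square)],\qquad
H(\lambda)=\prod_{\square\in\lambda}[a+\theta l+1],\qquad
H'(\lambda)=\prod_{\square\in\lambda}[a+\theta l+\theta].
\]
For $z,z'\in\C$, and for $\xi\in\C$ such that
\[
0<|\xi|<R:=q^{(|\re z|+|\re z'|-1-\theta)/2},
\]
the \emph{$z$-measure} is the complex measure $M=W_{z,z'}/Z$ on $\Y$,
where
\begin{equation}\label{W}
W_{z,z'}(\lambda)=\xi^{|\lambda|}
\frac{[z]_\lambda[z']_\lambda}{H(\lambda)H'(\lambda)},\qquad
Z=\exp\sum_{k\ge1}\frac{\xi^k[kz][kz']}{k[k][k\theta]}.
\end{equation}
For $q=1$ we have $R=1$ and $Z=(1-\xi)^{-zz'/\theta}$, and $M$ is the
measure studied in \cite{BO05,S10}. For every $q$ it is nonnegative
if, for example, $z'=\bar z$ and $\xi>0$.

Let $P_\lambda$ be the Macdonald function with parameters $(q,t)$, or
its Jack limit if $q=1$. Let $\rho_z$ be the specialization
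$p_k\mapsto[kz]/[k\theta]$. In our notation, formulae (6.17), (4.13)
and (6.19) of \cite[Ch.~VI]{Mac} give
$P_\lambda(\rho_z)=[z]_\lambda/H'(\lambda)$ and
\begin{equation}\label{Cauchy}
\sum_\lambda\xi^{|\lambda|}\frac{H'(\lambda)}{H(\lambda)}
P_\lambda(\rho)P_\lambda(\rho')
=\exp\sum_{k\ge1}\frac{\xi^k[k\theta]}{k[k]}p_k(\rho)p_k(\rho').
\end{equation}
A measure proportional to the terms of \eqref{Cauchy} is called a
Macdonald measure \cite{FR,BC}, or a Jack measure if $q=1$. Thus $M$
is the Macdonald measure with $\rho=\rho_z$, $\rho'=\rho_{z'}$.

\begin{prop}\label{basic}
a) In the domain $|\xi|<R$ the sum $\sum_\lambda|W_{z,z'}(\lambda)|$
is a locally bounded function of $(z,z',\xi)$, and
$\sum_\lambda M(\lambda)=1$.

b) The number $M(\lambda)$ is unchanged under the substitution
\[
(\lambda,\theta,q,z,z')\mapsto
(\lambda',1/\theta,q^\theta,-z/\theta,-z'/\theta).
\]
\end{prop}
\begin{proof}
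By \eqref{Cauchy}, $\sum W_{z,z'}(\lambda)=Z$ as a power series in
$\xi$, and $Z$ is holomorphic for $|\xi|<R$. This proves a) when
$z'=\bar z$, because the terms then have nonnegative coefficients. In
general, $R$ is the geometric mean of the radii for $(z,\bar z)$ and
$(z',\bar z')$, and we apply the Cauchy--Schwarz inequality. Part b)
follows from $[\theta s]_q=[\theta]_q[s]_{q^\theta}$, where the
subscript shows the base.
\end{proof}

We also need a perturbation of $M$. For $\alpha\in\C$ let
$\rho_{z,\alpha}$ be the specialization
\begin{equation}\label{spike}
p_k(\rho_{z,\alpha})=q^{k\theta/2}p_k(\rho_{z-\theta})
+\bigl(\alpha q^{(\theta-z)/2}\bigr)^k .
\end{equation}
It is a rescaled $\rho_{z-\theta}$ with one free variable added, and
$\rho_{z,1}=\rho_z$. For $z=N\theta$ it is the evaluation at the $N$
variables $q^{(\theta-z)/2}(\alpha,t,\dots,t^{N-1})$. Put
\[
W^\alpha(\lambda)=\xi^{|\lambda|}P_\lambda(\rho_{z,\alpha})
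\frac{[z']_\lambda}{H(\lambda)},\qquad
Z^\alpha=\sum_\lambda W^\alpha(\lambda),\qquad
M^\alpha=W^\alpha/Z^\alpha .
\]
The Macdonald measure $M^\alpha$ is defined whenever the sum converges
absolutely and is nonzero. By \eqref{Cauchy} and the Cauchy--Schwarz
inequality this is so for small $\xi$.

\subsection{Point configurations and hypergeometric series}
For $\kappa>0$ put
\[
\DC_\kappa(\lambda)=\{\lambda_i-\kappa i:\ i\ge1\}.
\]
The natural choice is $\kappa=\theta$; in \cite{S10} the set $\DC_2$
is shifted by $\frac12$. We also put
\begin{equation}\label{holes}
\HC(\lambda)=\Z\setminus\bigl(\DC_2(\lambda)\cup(\DC_2(\lambda)+1)\bigr)
=\{-1-2y:\ y\in\DC_{1/2}(\lambda')\}.
\end{equation}
The second equality is \cite[I, (1.7)]{Mac} for the diagram
$\lambda\cup\lambda=(\lambda_1,\lambda_1,\lambda_2,\lambda_2,\dots)$.

Let $M$ be any absolutely summable complex measure on $\Y$ of total
mass $1$. We say that $\DC_\kappa$ is \emph{Pfaffian} under $M$ if
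there are complex $2\times2$ matrices $\K(x,y)=-\K(y,x)^T$ such that
\[
M\{\lambda:\ x_1,\dots,x_n\in\DC_\kappa(\lambda)\}
=\Pf[\K(x_i,x_j)]_{i,j=1}^n
\]
for all distinct $x_1,\dots,x_n$. Nothing else is required of $\K$.
Determinantal processes are the special case in which the diagonal
entries of all $\K(x,y)$ vanish.

The kernels will be built from the series
\begin{align}
E_b(\xi)&=\sum_{k\ge0}\frac{[-b]_k}{[k]!}\xi^k
=\exp\Bigl(-\sum_{k\ge1}\frac{[kb]}{k[k]}\xi^k\Bigr),\label{E}\\
f_a(x;\xi)&=\sum_{k\ge0}
\frac{[a-z]_k[x+z'+1]_k}{[k]!\,[x+a+k]!}\,\xi^k\qquad(a,x\in\Z).\notag
\end{align}
The second equality in \eqref{E} is the $q$-binomial theorem, and
$f_a$ is a normalized ${}_2\phi_1$ series. With
$d_r=\xi[z-r][z'-r]$ we set, for $k,l\ge0$,
\[
u_k(x)=d_1d_3\cdots d_{2k-1}\,f_{2k+1}(x;\xi),\qquad
v_l(x)=q^{l+1+x/2}\,d_2d_4\cdots d_{2l}\,f_{2l+2}(x;q\xi),
\]
\begin{equation}\label{S}
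S(x,y)=E_{z'-z+1}(q^{1/2}\xi)\sum_{0\le k\le l}
\bigl(v_l(x)u_k(y)-u_k(x)v_l(y)\bigr).
\end{equation}
Since $\xi^l$ divides $v_l$, this is a power series in $\xi$, and each
of its coefficients is a finite sum. Finally, for $x,y\in\Z$ put
\[
w(x)=\xi^{x+2}[z]_{x+2}[z']_{x+2},\qquad
D(x,y)=w(x)\delta_{y,x+1}-w(y)\delta_{x,y+1}.
\]

\subsection{The main results}

\begin{thm}\label{main}
Let $\theta=2$, $0<q\le1$, $z,z'\in\C$ and $0<|\xi|<R$. Then the power
series \eqref{S} converges, and both $\DC_2$ and $\HC$ are Pfaffian
under the $z$-measure. Namely, for distinct integers $x_1,\dots,x_n$,
\begin{multline}\label{A}
M\{x_1,\dots,x_n\in\DC_2(\lambda)\}\\
=\prod_{i=1}^nw(x_i)\cdot\Pf\begin{bmatrix}
S(x_i,x_j)&S(x_i,x_j+1)\\ S(x_i+1,x_j)&S(x_i+1,x_j+1)
\end{bmatrix}_{i,j=1}^n
\end{multline}
and
\begin{equation}\label{B}
M\{x_1,\dots,x_n\in\HC(\lambda)\}=\Pf[\K^\circ(x_i,x_j)]_{i,j=1}^n,
\quad
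\K^\circ=\begin{bmatrix}-S&I+SD\\-I-DS&D+DSD\end{bmatrix}.
\end{equation}
\end{thm}

The matrix products in \eqref{B} are finite sums. If $d_r=0$ for some
$r\ge1$, then $w$ has poles, and $(S,w)$ is to be replaced by the
equivalent nonsingular pair of Proposition \ref{gauge}. By
\eqref{holes} and Proposition \ref{basic}~b), formula \eqref{B} gives
the correlation functions of $\DC_{1/2}$ for every $z$-measure with
$\theta=\frac12$.

\begin{thm}\label{converse}
For every $\kappa>0$ there is an integer $N_0=N_0(\kappa)$ with the
following property. Let $\theta\notin\{\frac12,1,2\}$, $0<q\le1$,
$0<|\xi|<R$, and suppose that
\begin{equation}\label{nondeg}
[z]_\lambda[z']_\lambda\ne0\quad
\text{for the square diagram $\lambda$ of side $N_0$.}
\end{equation}
Then $\DC_\kappa$ is not Pfaffian under the $z$-measure.
\end{thm}

For $\theta=1$ the $z$-measure is a Schur measure, so it is
determinantal \cite{Ok}. We obtain the following classification.

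\begin{cor}
Let $0<q\le1$, and let $M$ be a $z$-measure with $M(\lambda)\ne0$ for
all $\lambda$. Then $\DC_\theta$ is Pfaffian under $M$ if and only if
$\theta\in\{\frac12,1,2\}$.
\end{cor}

\begin{thm}\label{perturbed}
a) Let $\theta=2$, and let $[z+c]\ne0$ for $c=0,1,2,\dots$. For every
$\alpha$ and all sufficiently small $\xi\ne0$, both $\DC_2$ and $\HC$
are Pfaffian under $M^\alpha$. Formulae \eqref{A} and \eqref{B} hold
with $S$ replaced by the series $S^\alpha$ defined in \eqref{Salpha}.

b) Let $\theta\notin\{1,2\}$ and $\kappa>0$, and assume
\eqref{nondeg}. For all $\alpha$ outside a finite set, and all
$\xi\ne0$ for which $M^\alpha$ is defined, $\DC_\kappa$ is Pfaffian
neither under $M^\alpha$ nor under the transposed measure
$\lambda\mapsto M^\alpha(\lambda')$.
\end{thm}

\subsection{Remarks on the theorems}

\subsubsection{}
For $q=1$ we have $E_b(\xi)=(1-\xi)^b$ and
\[
f_a(x;\xi)=\frac{{}_2F_1(a-z,\,x+z'+1;\,x+a+1;\,\xi)}{\Gamma(x+a+1)}.
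\]
For admissible $z,z'$, formula \eqref{A} is then another expression
for the correlation functions found in \cite{S10}. It needs no
separation of cases by the parity of $x$ and $y$. A double series of
a similar shape appears for $z'=z-1$ in \cite[Theorem 3.1]{S08}.

\subsubsection{}
Theorem \ref{converse} allows any $\kappa$. In particular it applies
to the usual coordinates $\lambda_i-i$.

\subsubsection{}
The measure $M^\alpha$ is a probability measure if $z=N\theta$,
$z'=N'\theta$ with positive integers $N,N'$, and $\alpha,\xi>0$.
Condition \eqref{nondeg} then holds for $N,N'\ge N_0$. The transpose
of a Macdonald measure with parameter $\theta$ is a Macdonald measure
with parameter $1/\theta$, by \cite[VI, (5.1)]{Mac}. Hence Theorem
\ref{perturbed} gives non-Pfaffian Jack probability measures for every
$\theta\ne1$, including $\theta=2$ and $\theta=\frac12$. For these two
values it also gives Pfaffian families larger than the $z$-measures.

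\subsubsection{}
We do not describe all Pfaffian pairs of specializations, so the
question in \cite{Go} is answered only in part. Also, our $N_0$ is very
large. Some condition like \eqref{nondeg} is necessary: for $z=\theta$
only one particle moves, and the process is determinantal for every
$\theta$.

\subsection{The method}
For $\theta=2$ and $z=2N$ the measure is a discrete symplectic
ensemble of $N$ particles. We compute its kernel in Sections
\ref{sec3} and \ref{sec4}, and continue it in $N$ in Section
\ref{sec5}. The idea of this continuation is due to Borodin and
Olshanski \cite{BO06}, and was applied to matrix kernels in
\cite{S10}. Skew-orthogonal functions are obtained from a tridiagonal
operator, as in Adler, Forrester, Nagao and van Moerbeke \cite{AFNM}.
Forrester and Li \cite{FL} did this for finite ensembles with
classical discrete weights, including the little $q$-Jacobi weight.
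We use a basis of Laurent polynomials, which is suited to the
continuation.

The negative results rest on a rank inequality (Section \ref{sec6}).
Let the first row of a diagram vary freely, and let each of $\ell$
other rows take one of two lengths. For a Pfaffian process the
resulting matrix of weights has rank bounded by a polynomial in
$\ell$. For a $z$-measure with $2\theta\notin\Z$ the rank can be
$2^\ell$ (Section \ref{sec7}). The same argument for columns applies
if $2/\theta\notin\Z$. Both $2\theta$ and $2/\theta$ are integers only
for $\theta=\frac12,1,2$.

\section{The measures with $\theta=2$ and discrete symplectic
ensembles}\label{sec3}

In Sections \ref{sec3}--\ref{sec5} we assume that $\theta=2$. We treat
$M$ as the case $\alpha=1$ of $M^\alpha$.

Let $h(\nu)=\prod_{\square\in\nu}[a+l+1]$. Then
$H(\lambda)H'(\lambda)=h(\lambda\cup\lambda)$. If $\nu$ has at most
$n$ rows and $y_k=\nu_k-k$, then by \cite[I.1, Example 1]{Mac}
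\begin{equation}\label{hook}
\frac1{h(\nu)}=\frac{\prod_{1\le k<l\le n}[y_k-y_l]}
{\prod_{k=1}^n[y_k+n]!}.
\end{equation}
Denote by $\pi_\alpha$ the specialization \eqref{spike} taken with
$\theta=1$, and put
\[
\Phi(\nu)=\frac{s_\nu(\pi_\alpha)}{s_\nu(\pi_1)},\qquad\text{where}
\quad s_\nu(\pi_1)=\frac1{h(\nu)}\prod_{(i,j)\in\nu}[z+j-i].
\]
Thus $\Phi\equiv1$ for $\alpha=1$.

\begin{lem}\label{Phi}
a) The function $[z]_{\nu_1}\Phi(\nu)$ is entire in $z$ and $\alpha$.

b) If $q<1$, $z=2N$, and $\lambda$ has at most $N$ rows, then
$W^\alpha(\lambda)=W_{z,z'}(\lambda)\Phi(\lambda\cup\lambda)$.
\end{lem}
\begin{proof}
a) By \eqref{spike} and the branching rule, $s_\nu(\pi_\alpha)$ is a
combination, with entire coefficients, of the products
$\prod_{(i,j)\in\mu}[z-1+j-i]$ with $\mu\supset(\nu_2,\nu_3,\dots)$.
Each of them contains the factors $[z+j-i]$ of all boxes of $\nu$
outside the first row.

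b) We must show that
\[
\frac{P_\lambda(\alpha,t,\dots,t^{N-1})}{P_\lambda(1,t,\dots,t^{N-1})}
=\frac{s_{\lambda\cup\lambda}(\alpha,q,\dots,q^{2N-1})}
{s_{\lambda\cup\lambda}(1,q,\dots,q^{2N-1})}.
\]
This is a form of Cuenca's one-variable formula \cite{Cu}; we include
a proof. Both sides are polynomials in $\alpha$, so it suffices to
take $\alpha=p^k$, where $p=1/q$ and $k\ge0$. The function $P_\lambda$
is unchanged if $(q,t)$ is replaced by $(p,p^2)$. By the symmetry
theorem \cite[VI, (6.6)]{Mac}, the left side is the value of $P_{(k)}$
at $x_i=p^{\lambda_i+2N-2i}$, divided by the same value for
$\lambda=\emptyset$. In the same way the right side is the normalized
value of $s_{(k)}(x_1,px_1,\dots,x_N,px_N)$. These two polynomials are
both proportional to the coefficient of $u^k$ in
$\prod_i(1-x_iu)^{-1}(1-px_iu)^{-1}$.
\end{proof}

For a diagram $\sigma$ with at most $n$ rows put
\begin{gather*}
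\chi_\sigma(x)=\frac1{[x+2n+2]!}\prod_{i=1}^n
[x-\sigma_i+2i+2][x-\sigma_i+2i+1],\\
\tau_\sigma(x,y)=[y-x]\,W_{z-2,z'-2}(\sigma)\,\chi_\sigma(x)\chi_\sigma(y).
\end{gather*}
These expressions do not depend on $n$. If $\tau_\sigma(x,y)\neq0$,
then the integers $x$, $y$, $\sigma_i-2i-2$, $\sigma_i-2i-1$ $(i\ge1)$
are distinct. They form the set $\DC_1(\nu)$ for a diagram
$\nu=\nu(\sigma,x,y)$ with $|\nu|=2|\sigma|+x+y+3$. Define the power
series
\begin{equation}\label{Salpha}
S^\alpha(x,y)=\frac1{Z^\alpha}\sum_\sigma
\tau_\sigma(x,y)\,\Phi\bigl(\nu(\sigma,x,y)\bigr).
\end{equation}
For $\alpha=1$ this expresses the kernel as an average of two
characteristic polynomials, as in \cite{BS06}. The next proposition is
a version of the standard Pfaffian formulae for finite ensembles,
cf.\ \cite{Ra,BS09}.

\begin{prop}\label{finite}
Let $q<1$, $z=2N$, $z'>z$ and $\alpha\notin\{0,q,\dots,q^{2N-1}\}$. If
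all $x_i>-2N$, then \eqref{A} and \eqref{B} hold for $M^\alpha$ and
$S^\alpha$, as identities of formal Laurent series in $\xi$.
\end{prop}
\begin{proof}
We work over the field $\C((\xi))$. Let $T_n$ be the span of the $n$
functions
\[
m\mapsto q^{jm},\qquad j=-\tfrac{n-1}2,-\tfrac{n-3}2,\dots,\tfrac{n-1}2 .
\]
Let $T$ be obtained from $T_{2N}$ by multiplying the first of these
functions by $\alpha^m$. For $x\ge-2N$ let $e(x)\in T^*$ be the
functional $\varphi\mapsto\varphi(x+2N)/[x+2N]!$. By \eqref{hook} and
the formula for a Schur polynomial as a ratio of alternants, we can
identify $\bigwedge^{2N}T^*$ with the scalars so that
\begin{equation}\label{wedge}
e(y_{2N})\wedge\dots\wedge e(y_1)=\Phi(\nu)/h(\nu),\qquad y_k=\nu_k-k.
\end{equation}
Put $\Omega=\sum_{x\ge-2N}w(x)\,e(x)\wedge e(x+1)$. The terms of
$\Omega^N/N!$ without repeated factors correspond to the sets
$\{\lambda_i-2i:i\le N\}$, where $\lambda$ has at most $N$ rows. The
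weight $W^\alpha$ vanishes on all other diagrams. Since
\[
w(\lambda_i-2i)/w(-2i)
=\xi^{\lambda_i}[z-2i+2]_{\lambda_i}[z'-2i+2]_{\lambda_i},
\]
Lemma \ref{Phi} shows that the term of $\lambda$ equals
$C_NW^\alpha(\lambda)$, where $C_N=\prod_{i\le N}w(-2i)$. In
particular $\Omega^N/N!=C_NZ^\alpha\ne0$.

Define a skew form $B$ on $T^*$ by the case $n=1$ of the identity
\begin{equation}\label{Wick}
a_1\wedge\dots\wedge a_{2n}\wedge\frac{\Omega^{N-n}}{(N-n)!}
=\Pf[B(a_i,a_j)]_{i,j=1}^{2n}\,\frac{\Omega^N}{N!}.
\end{equation}
The identity then holds for all $n$, both sides being zero for $n>N$.
Indeed, it is multilinear, and it is evident on a basis in which
$\Omega$ has the standard form. Expand
$e(x)\wedge e(y)\wedge\Omega^{N-1}/(N-1)!$, indexing its terms by the
sets $\{\sigma_i-2i-2:i<N\}$. By \eqref{wedge}, \eqref{hook} and
$w(-2)=1$, the term of $\sigma$ is $C_N\tau_\sigma(x,y)\Phi(\nu)$.
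Also $\tau_\sigma=0$ if $\sigma$ has $N$ or more rows. Hence
$B(e(x),e(y))=S^\alpha(x,y)$. Formula \eqref{A} is now \eqref{Wick}
for the vectors $e(x_1),e(x_1+1),\dots,e(x_n),e(x_n+1)$.

To prove \eqref{B}, let $X=\{x_1,\dots,x_n\}$ and
\[
e'(x)=\sum_yD(x,y)e(y),\qquad
\hat e(x)=e'(x)-\tfrac12\sum_{y\in X}D(x,y)e(y).
\]
Deleting from $\Omega$ all terms that contain some $e(x)$, $x\in X$,
gives $\Omega_X=\Omega-\sum_{x\in X}e(x)\wedge\hat e(x)$. The left
side of \eqref{B} equals $\Omega_X^N/\Omega^N$. By \eqref{Wick} this
is $\Pf(J-\hat B)$. Here $\hat B$ is the matrix of $B$ on the vectors
$e(x),\hat e(x)$, $x\in X$, and $J$ is block diagonal with blocks
$\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$. The
change from $\hat e$ to $e'$ is a congruence of determinant $1$. It
transforms $J$ and $\hat B$ into the restrictions to $X$ of
\[
\begin{bmatrix}0&I\\-I&D\end{bmatrix}\quad\text{and}\quad
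\begin{bmatrix}S^\alpha&-S^\alpha D\\DS^\alpha&-DS^\alpha D\end{bmatrix},
\]
which proves \eqref{B}.
\end{proof}

\section{The hypergeometric formula for the kernel at $z=2N$}\label{sec4}

We keep the assumptions of Proposition \ref{finite}, take $\alpha=1$,
and put $b=z'-z+1$. Set
\begin{gather*}
\omega(m)=\xi^m\frac{[b]_m}{[m]!},\qquad
(\varphi,\psi)=\sum_{m\ge0}\omega(m)\varphi(m)\psi(m),\qquad
\gamma_n=\xi[n][n+b-1],\\
A\varphi(m)=\xi[m+b]\varphi(m+1)-[m]\varphi(m-1).
\end{gather*}
Note that $AT_n\subset T_{n+1}$ and
$T_{n-1}\subset q^{m/2}T_n\subset T_{n+1}$. Since
$\xi[m+b]\omega(m)=[m+1]\omega(m+1)$, the form
\[
\langle\varphi,\psi\rangle:=(\varphi,A\psi)
=\sum_{m\ge0}\xi^{m+1}\frac{[b]_{m+1}}{[m]!}
\bigl(\varphi(m)\psi(m+1)-\varphi(m+1)\psi(m)\bigr)
\]
is skew. For $m=x+z$ we have $\xi^{m+1}[b]_{m+1}[m+1]!=Cw(x)$, where
$C=\gamma_1\cdots\gamma_{z-1}$. Therefore $\Omega$, regarded as a skew
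form on $T_{2N}$, is $\langle\cdot,\cdot\rangle/C$. To invert it we use
the functions
\[
F_n(m;\xi)=\sum_{k+l=n}(-\xi)^k\frac{[n]!}{[k]![l]!}[m+b]_k[m-l+1]_l,
\qquad F_n^+(m)=q^{m/2}F_n(m;q\xi).
\]
Both $F_n=F_n(\cdot\,;\xi)$ and $F_n^+$ lie in $T_{n+1}$.

\begin{lem}\label{F}
a) We have $AF_n=-F_{n+1}+\gamma_nF_{n-1}$ and
\[
q^{1/2}AF_n^+=-F^+_{n+1}+q\gamma_nF^+_{n-1}.
\]

b) $(F_n,T_n)=0$ and $(F_n^+,q^{m/2}T_n)=0$.

c) $(F_n,F_n^+)=q^{n/2}\gamma_1\cdots\gamma_n/E_b(q^{1/2}\xi)$.
\end{lem}
\begin{proof}
a) Let $k+l=n+1$. The coefficient of $(-\xi)^k$ in $AF_n+F_{n+1}$
vanishes if $k=0$ or $l=0$. Otherwise it is the product of
$\frac{[n]!}{[k]![l]!}[m+b]_{k-1}[m-l+2]_{l-1}$ and
\[
[k+l][U][V]-[k][U][V+l]-[l][U-k][V]=-[k][l][U-V],
\]
where $U=m+b+k-1$ and $V=m-l+1$. The displayed equality follows from
the addition formula for $\sinh$. Since $U-V=n+b-1$, we get the first
relation. The second one follows, because $q^{1/2}q^{-m/2}Aq^{m/2}$ is
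the operator $A$ with $\xi$ replaced by $q\xi$.

b) In the $(k,l)$ term of $(F_n,s^m)$ only $m\ge l$ contribute.
Substituting $m=y+l$ and using \eqref{E} twice, we find
\begin{equation}\label{pair}
\begin{split}
(F_n,s^m)&=\xi^n[b]_n\sum_{y\ge0}(s\xi)^y\frac{[b+n]_y}{[y]!}
\sum_{k+l=n}\frac{(-1)^k[n]!}{[k]![l]!}s^l\\
&=\frac{\xi^n[b]_n}{E_{b+n}(s\xi)}
\prod_{j=0}^{n-1}\bigl(s-q^{j-(n-1)/2}\bigr).
\end{split}
\end{equation}
This gives $(F_n,T_n)=0$. Replacing $\xi$ by $q\xi$ multiplies
$\omega(m)$ by $q^m$, and gives the second statement.

c) Put $s=q^{(n+1)/2}$ and $\zeta=q^{1/2}-q^{-1/2}$. The function
$F_n^+$ is the sum of an element of $T_n$ and of the term
\[
\zeta^{-n}q^{-n(n-1)/4}E_n\bigl(q^{(b+n+1)/2}\xi\bigr)\,s^m .
\]
For this $s$ the product over $j$ in \eqref{pair} equals
$\zeta^nq^{n(n+1)/4}[n]!$. It remains to use the identity
\[
E_{b+n}(q^{(n+1)/2}\xi)=E_n(q^{(b+n+1)/2}\xi)\,E_b(q^{1/2}\xi),
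\]
which follows from the exponential form of \eqref{E}.
\end{proof}

\begin{prop}\label{closed}
For $q<1$, $z=2N$, $z'>z$ and $x,y\ge-2N$ we have $S^1(x,y)=S(x,y)$.
\end{prop}
\begin{proof}
Put
\[
G_j=\sum_{i=0}^jq^{j-i}\gamma_{2i+2}\gamma_{2i+4}\cdots\gamma_{2j}\,F^+_{2i}.
\]
By Lemma \ref{F}~a) the sum for $AG_j$ telescopes, and
$AG_j=-q^{-1/2}F^+_{2j+1}$. Both $G_j$ and $F_{2j+1}$ lie in
$T_{2j+2}$. By Lemma \ref{F}~b),
\[
\langle T_{2j},G_j\rangle=(T_{2j},AG_j)=0,\qquad
\langle F_{2j+1},T_{2j}\rangle=(F_{2j+1},AT_{2j})=0.
\]
By Lemma \ref{F}~c),
\[
\NC_j:=\langle G_j,F_{2j+1}\rangle=q^{-1/2}(F_{2j+1},F_{2j+1}^+)
=q^j\gamma_1\cdots\gamma_{2j+1}/E_b(q^{1/2}\xi)\ne0.
\]
So the pairs $(G_j,F_{2j+1})$, $0\le j<N$, are mutually
skew-orthogonal and form a basis of $T_{2N}$. Consequently
\[
S^1(x,y)=\sum_{j=0}^{N-1}\frac C{\NC_j}\,
\frac{G_j(x+z)F_{2j+1}(y+z)-F_{2j+1}(x+z)G_j(y+z)}{[x+z]!\,[y+z]!}.
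\]
The definitions give $F_{z-a}(x+z;\xi)=[x+z]!\,f_a(x;\xi)$ and
$\gamma_{z-r}=d_r$. For $j=N-1-k$ we therefore have
\begin{gather*}
\frac C{\NC_j}=E_b(q^{1/2}\xi)\,q^{k+1-N}d_1d_2\cdots d_{2k},\qquad
\frac{F_{2j+1}(y+z)}{[y+z]!}=f_{2k+1}(y;\xi),\\
\frac{G_j(x+z)}{[x+z]!}=\sum_{l=k}^{N-1}q^{l-k+N+x/2}\,
d_{2k+2}d_{2k+4}\cdots d_{2l}\,f_{2l+2}(x;q\xi).
\end{gather*}
This gives the terms of \eqref{S} with $l<N$. The remaining terms
vanish, since $d_{2N}=0$.
\end{proof}

\section{Analytic continuation}\label{sec5}

\subsection{Analytic properties of the kernel}

\begin{prop}\label{conv}
Let $0<q\le1$.

a) For $x,y\in\Z$ the sum $\sum_\sigma|\tau_\sigma(x,y)|$ is a locally
bounded function of $(z,z',\xi)$ in the domain $|\xi|<R$.

b) Let $[z+c]\ne0$ for $c=0,1,\dots$. Then the series in
\eqref{Salpha} converges absolutely and uniformly near $(z,z')$, for
$\xi$ in a disc that does not depend on $x,y$.
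\end{prop}
\begin{proof}
a) Extend $1/[s]!$ to the entire function
$q^{s(s-1)/4}/\Gamma_q(s+1)$, where $\Gamma_q$ is the $q$-gamma
function. Then $\tau_\sigma$ is entire in $(x,y,z,z')$. Adding the
boxes of $\sigma$ one at a time, we obtain
\begin{gather*}
\tau_\sigma(x,y)=\frac{[y-x]}{[x+2]![y+2]!}\,W_{z,z'}(\sigma)
\prod_{\square\in\sigma}g(c(\square)),\\
g(c)=\frac{[c+z-2][c+z'-2][c-x-2][c-y-2]}{[c+z][c+z'][c-x-4][c-y-4]}.
\end{gather*}
Around a given point $(x,y,z,z')$ choose a product of four small
circles on which no denominator vanishes for any $c\in\Z$, and on
which $(1+\delta)|\xi|<R$ for some $\delta>0$. On this torus $g$ is
bounded, and $g(c)\to1$ uniformly as $c\to\pm\infty$. At most
$\sqrt{|\sigma|}$ boxes of $\sigma$ have a given content. Hence
$|\tau_\sigma|\le\mathrm{const}\,(1+\delta)^{|\sigma|}|W_{z,z'}(\sigma)|$
on the torus. By Proposition \ref{basic}, $\sum|\tau_\sigma|$ is
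bounded there. By Cauchy's integral formula it is bounded near the
centre as well.

b) When $\nu=\nu(\sigma,x,y)$ is defined, we have
\[
\prod_{(i,j)\in\nu}[z+j-i]=[z-1]_{x+2}[z]_{y+1}[z-2]_\sigma[z-3]_\sigma .
\]
Indeed, the left side is $\prod_k[z+\nu_k-k]!/[z-k]!$, and we regroup
the factors. For $x<y$, formula \eqref{hook} gives
$\tau_\sigma=\xi^{|\sigma|}[z-2]_\sigma[z'-2]_\sigma/h(\nu)$. Thus
\[
\tau_\sigma(x,y)\Phi(\nu)=
\frac{\xi^{|\sigma|}s_\nu(\pi_\alpha)}{[z-1]_{x+2}[z]_{y+1}}\,
\frac{[z'-2]_\sigma}{[z-3]_\sigma}.
\]
Take a small circle around $z$ that avoids the zeros of all $[z+c]$,
$c\in\Z$. On it the last fraction is at most $C_1^{|\sigma|}$ in
modulus. The Cauchy identity for $\pi_\alpha$ and its complex
conjugate gives $|s_\nu(\pi_\alpha)|\le C_2^{|\nu|+1}$. The constants
do not depend on $x,y$, and $|\nu|=2|\sigma|+x+y+3$. This proves the
convergence on the circle. The terms are holomorphic inside it by
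Lemma \ref{Phi}~a), and we apply the maximum principle.
\end{proof}

Put $\epsilon(x)=w(x-1)$ for odd $x\le-3$, and $\epsilon(x)=1$ for all
other integers $x$.

\begin{prop}\label{gauge}
The right sides of \eqref{A} and \eqref{B} do not change if $S(x,y)$
and $w(x)$ are replaced by
\[
\epsilon(x)\epsilon(y)S(x,y)\qquad\text{and}\qquad
\frac{w(x)}{\epsilon(x)\epsilon(x+1)}.
\]
The last function, and all the functions
$\epsilon(x)\epsilon(y)\tau_\sigma(x,y)$, are entire in $z,z',\xi$.
\end{prop}
\begin{proof}
The invariance of \eqref{A} is clear. In \eqref{B} the replacement is
a congruence by the matrices $\diag(\epsilon(x),1/\epsilon(x))$. The
new function $w$ equals $w(x)$ for $x\ge-2$, and it equals $1$ or
$\xi[z+x+1][z'+x+1]$ for $x<-2$.

We have $1/\epsilon(-2i-1)=d_1\cdots d_{2i}$, and a box of $\sigma$
with content $c$ contributes the factor $d_{2-c}$ to $\tau_\sigma$. If
$i\ge1$ and $\chi_\sigma(-2i-1)\ne0$, then $\sigma_i\notin\{0,1\}$ and
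$\sigma_{i+1}\notin\{2,3\}$. So the first two columns of $\sigma$
contribute $d_1\cdots d_{2i}$. If also $\chi_\sigma(-2j-1)\ne0$ with
$1\le j<i$, then $\sigma_{j+1}\ge\sigma_i\ge2$, and hence
$\sigma_{j+1}\ge4$. In this case the next two columns contribute
$d_1\cdots d_{2j}$.
\end{proof}

\subsection{Proof of Theorem \ref{main} and of Theorem
\ref{perturbed}~a)}
Fix the points, and first let $q<1$. Consider the identity $S^1=S$,
and the identities \eqref{A}, \eqref{B} for $M^\alpha$ and $S^\alpha$.
On both sides of each of them, the coefficient of any power of $\xi$
is a rational function of $q^{z/2}$, $q^{z'/2}$ and $\alpha$. By
Propositions \ref{finite} and \ref{closed} these coefficients agree if
$z$ is a large even integer, $z'>z$, and $\alpha$ is outside a finite
set. So they agree identically. Letting $q\to1$ in each coefficient,
we get the same identities for $q=1$.

By Propositions \ref{basic} and \ref{conv} all the series converge in
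the stated ranges of $\xi$. This proves the theorems for those $z,z'$
at which $w$ has no poles. At any other point we use the pair from
Proposition \ref{gauge}. The terms of its series are holomorphic near
that point, and the sum of their moduli is bounded on a small torus
around it. So the kernel is holomorphic there, and the identities
extend by continuity. \qed

\section{A rank inequality for Pfaffian point processes}\label{sec6}

In this section $M$ is any absolutely summable complex measure on $\Y$
of mass $1$ under which $\DC_\kappa$ is Pfaffian. Let $\eta_x(\lambda)$
be the indicator of $x\in\DC_\kappa(\lambda)$.

\begin{lem}\label{rank}
Let $U$ be a finite set of points, let $\lambda^0\in\Y$, and let
$\mathcal E$ be the set of diagrams $\lambda$ with
$\DC_\kappa(\lambda)\setminus U=\DC_\kappa(\lambda^0)\setminus U$.
Given functions $\varphi_x,\psi_x:\{0,1\}\to\C$, put for $Y\subset U$
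\[
\Gamma(Y)=\sum_{\lambda\in\mathcal E}M(\lambda)
\prod_{x\in Y}\psi_x(\eta_x(\lambda))
\prod_{x\in U\setminus Y}\varphi_x(\eta_x(\lambda)).
\]
Let $V_1,V_2\subset U$ be disjoint. Consider the matrix
$\Gamma(Y_1\cup Y_2)$ whose rows are the sets $Y_1\subset V_1$ with
$|Y_1|\le d$, and whose columns are all sets $Y_2\subset V_2$. Its
rank is at most $(2|V_2|+1)^{2d}$.
\end{lem}
\begin{proof}
An upper bound on the rank passes to limits. By dominated convergence
we may therefore impose the conditions defining $\mathcal E$ at
finitely many points only. We add these points to $U$, with indicator
functions as $\varphi_x$. So we may assume that $\mathcal E=\Y$.

For the same reason we may assume that
$\varphi_x(\eta)=\beta_x(t_x+\eta)$ with $\beta_x\ne0$ and generic
$t_x$. Let $J=\left[\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right]$
and $K=[\K(x,y)+\delta_{xy}t_xJ]_{x,y\in U}$, and let $K_Y$ denote the
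submatrix formed by the blocks with $x,y\in Y$. Expanding in the $t_x$
gives
\[
\Pf K_Y=\sum_\lambda M(\lambda)\prod_{x\in Y}(t_x+\eta_x(\lambda)).
\]
In particular $\Pf K\ne0$ for generic $t_x$. Jacobi's identity for
Pfaffians states that $\Pf K_{U\setminus Y}=\Pf K\cdot\Pf(-K^{-1})_Y$.
Write $\psi_x=a_x\varphi_x+b_x\beta_x$ with constants $a_x,b_x$, and
put $\Delta=\bigoplus_x\diag(b_x,1)$. We obtain
\[
\Gamma(Y)=\mathrm{const}\cdot\Pf L_Y,\qquad
L=\bigoplus_xa_xJ-\Delta K^{-1}\Delta .
\]

Introduce anticommuting variables $\zeta_x,\zeta'_x$ for
$x\in V_1\cup V_2$. Then $\Pf L_Y$ is the coefficient of
$\prod_{x\in Y}\zeta_x\zeta'_x$ in $e^Q$, where $Q$ is the quadratic
element given by $L$. Write $Q=Q_1+Q_2$, where $Q_2$ consists of the
terms that involve only the variables of $V_2$. Let $\Theta(Y_1)$ be
the coefficient of $\prod_{x\in Y_1}\zeta_x\zeta'_x$ in $e^{Q_1}$. It
is a polynomial of degree at most $2d$ in the $2|V_2|$ variables of
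$V_2$, since every term of $Q_1$ contains a variable of $V_1$. The
number $\Pf L_{Y_1\cup Y_2}$ is the coefficient of
$\prod_{x\in Y_2}\zeta_x\zeta'_x$ in $\Theta(Y_1)e^{Q_2}$. Thus the
row $Y_1$ is a fixed linear function of $\Theta(Y_1)$, which lies in a
space of dimension at most $(2|V_2|+1)^{2d}$.
\end{proof}

We apply the lemma to a family of diagrams. Fix $\ell\ge1$, and put
\[
L_0=3^{\ell+1},\qquad L_i=3^i\quad(1\le i\le\ell),\qquad
\mu_i=\sum_{k=i+1}^\ell(L_k+1)\quad(0\le i\le\ell).
\]
For $\mathbf n=(n_0,\dots,n_\ell)$ with $0\le n_i\le L_i$ let
\[
\lambda(\mathbf n)=(\mu_0+n_0,\ \mu_1+n_1,\ \dots,\ \mu_\ell+n_\ell).
\]
This is a Young diagram contained in the square of side $3^{\ell+2}$.
For $0\le n\le L_0$ and $I\subset\{1,\dots,\ell\}$ let $\lambda(n,I)$
be the diagram with $n_0=n$, with $n_i=L_i$ for $i\in I$, and with
$n_i=0$ for the other $i\ge1$.

\begin{prop}\label{upper}
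Put $d=2/\kappa$ if $1/\kappa\in\Z$, and $d=2$ otherwise. Both
matrices $[M(\lambda(n,I))]_{n,I}$ and $[M(\lambda(n,I)')]_{n,I}$ have
rank at most $(2d\ell+1)^{2d}$.
\end{prop}
\begin{proof}
\emph{The first matrix.} Take $\lambda^0=\lambda(\mathbf 0)$. As $n_i$
varies, one particle moves in a set $U_i$, and these sets are
disjoint. The symmetric difference of $\DC_\kappa(\lambda(\mathbf n))$
and $\DC_\kappa(\lambda^0)$ is a union of sets $Y_i(n_i)\subset U_i$,
each of size at most $2\le d$. Let $U=\bigcup U_i$, let $\varphi_x$ be
the indicator of the value $\eta_x(\lambda^0)$, and let
$\psi_x=1-\varphi_x$. Since $\DC_\kappa$ is injective,
\[
M(\lambda(n,I))=\Gamma\Bigl(Y_0(n)\cup\bigcup_{i\in I}Y_i(L_i)\Bigr).
\]
We apply Lemma \ref{rank} with $V_1=U_0$ and
$V_2=\bigcup_{i\ge1}Y_i(L_i)$.

\emph{The second matrix.} Take $\lambda^0=\lambda(\mathbf 0)'$. For
$1\le k\le L_i$, row $\mu_i+k$ of $\lambda(\mathbf n)'$ has length
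$i+1$ if $n_i\ge k$, and length $i$ otherwise. Its particle is
accordingly at
\[
x_{i,k}=i+1-\kappa(\mu_i+k)\qquad\text{or at}\qquad x_{i,k}-1 .
\]
Let $U_i$ be the set of these points for a given $i$, and let
$U=\bigcup U_i$. The set $U_i$ has diameter $\kappa(L_i-1)+1$. The
other particles do not depend on $\mathbf n$; we call them frozen.
One of them lies between $U_{i-1}$ and $U_i$ for each $i\ge1$, and the
rest lie to the left of $U_0$.

If $1/\kappa\in\Z$, the progression $x_{i,1},\dots,x_{i,n_i}$ and its
shift by $-1$ differ in at most $2/\kappa=d$ points. The argument for
the first matrix then applies without change.

Let $1/\kappa\notin\Z$. Then all the points $x_{i,k}$, $x_{i,k}-1$ are
distinct. We claim that $\mathcal E$ consists exactly of the diagrams
$\lambda(\mathbf n)'$. Let $\lambda\in\mathcal E$ have $L_i+e_i$
particles in $U_i$. If a frozen particle belongs to row $k$ of
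$\lambda^0$ and to row $k+e$ of $\lambda$, then $\kappa e\in\Z$, and
$e=0$ for large $k$. Hence $\kappa e_i\in\Z$ and $\sum e_i=0$.
Particles are at least $\kappa$ apart, so the diameter of $U_i$ forces
$\kappa e_i\le1$. Equality is impossible, because $1/\kappa\notin\Z$.
Thus all $e_i\le0$, and so all $e_i=0$. The particles in $U_i$
therefore belong to rows $\mu_i+1,\dots,\mu_i+L_i$ of $\lambda$. The
first of these rows has length at most $i+1$, and the last has length
at least $i$. This proves the claim.

For $i\ge1$ put $\varphi_x(\eta)=\varepsilon^{\eta}$ at $x=x_{i,1}$ and
$\varphi_x(\eta)=\varepsilon^{-\eta}$ at $x=x_{i,L_i}$. Put
$\varphi_x=1$ elsewhere, and $\psi_x(\eta)=\eta\varphi_x(\eta)$. The
product of the $\varphi_x$ contains one factor $\varepsilon$ for each
$i\ge1$ with $0<n_i<L_i$. Therefore
\[
\lim_{\varepsilon\to0}\Gamma\bigl(\{x_{0,k}\}\cup\{x_{i,1}:i\in I\}\bigr)
=\sum_{n\ge k}\ \sum_{I'\supset I}M(\lambda(n,I')'),
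\]
where $\{x_{0,k}\}$ is read as the empty set for $k=0$. By Lemma
\ref{rank} this matrix has rank at most $(2\ell+1)^2$. It is obtained
from $[M(\lambda(n,I)')]$ by invertible triangular transformations of
the rows and the columns.
\end{proof}

\section{Proof of Theorem \ref{converse} and of Theorem
\ref{perturbed}~b)}\label{sec7}

Choose $\ell$ such that $2^\ell>(2d\ell+1)^{2d}$, and put
$N_0=3^{\ell+2}$. By Proposition \ref{upper} it suffices to show that
one of the two matrices has rank $2^\ell$.

\begin{lem}\label{lower}
For $1\le i\le\ell$ let $r_i$ be a rational function of one variable,
of degree $L_i$ or $L_i+1$. Then the $2^\ell$ products
$\prod_{i\in I}r_i$ are linearly independent on any set of $L_0+1$
points that contains no pole of any $r_i$.
\end{lem}
\begin{proof}
Let $\mathcal V_k$ be the span of the products with
$I\subset\{1,\dots,k\}$. Multiplied by the product of the denominators
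of $r_1,\dots,r_k$, its elements become polynomials of degree at most
$\sum_{i=1}^k(3^i+1)<3^{k+1}$. So $r_{k+1}$ is not a ratio of two
elements of $\mathcal V_k$, and the sum
$\mathcal V_{k+1}=\mathcal V_k+r_{k+1}\mathcal V_k$ is direct. Hence
$\dim\mathcal V_\ell=2^\ell$. By the same degree bound, a nonzero
element of $\mathcal V_\ell$ cannot vanish at $L_0+1$ such points.
\end{proof}

\subsection{Proof of Theorem \ref{converse}}
Suppose first that $2\theta\notin\Z$. In $W_{z,z'}(\lambda(n,I))$ only
the factors of the boxes in the first row depend on $n$. Adding $i$ to
$I$ increases the legs of $L_i$ consecutive boxes of the first row
from $i-1$ to $i$. Put $y_i=n+\mu_0-\mu_i-L_i+\theta i$. The
contributions of the first row to $1/H$ and to $1/H'$ are then
multiplied by
\begin{equation}\label{ratios}
\frac{[y_i+1-\theta]_{L_i}}{[y_i+1]_{L_i}}\qquad\text{and}\qquad
\frac{[y_i]_{L_i}}{[y_i+\theta]_{L_i}},
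\end{equation}
respectively. Consequently
\begin{equation}\label{product}
M(\lambda(n,I))=a(n)\,b(I)\prod_{i\in I}r_i,\qquad
r_i=\frac{[y_i]}{[y_i+L_i]}\,
\frac{[y_i+1-\theta]_{L_i}}{[y_i+\theta]_{L_i}},
\end{equation}
where $a(n)$ and $b(I)$ are nonzero by \eqref{nondeg}.

A ratio $[n+s]/[n+s']$ is a fractional linear function of $q^n$, or of
$n$ if $q=1$. So $r_i$ is a rational function of this variable, of
degree at most $L_i+1$. It has poles at $y_i=-\theta-k$ for
$0\le k<L_i$. None of them cancels, since the numerator vanishes only
at $y_i=0$ and at points of $\theta+\Z$, and $2\theta\notin\Z$. Thus
the degree is at least $L_i$. There are no poles at $n=0,\dots,L_0$,
where $y_i>0$. By Lemma \ref{lower} the first matrix has rank
$2^\ell$.

If $2\theta\in\Z$ and $\theta\notin\{\frac12,1,2\}$, then
$2/\theta\notin\Z$. Condition \eqref{nondeg} is invariant under the
substitution of Proposition \ref{basic}~b). By the case already
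treated, the second matrix has rank $2^\ell$. \qed

\subsection{Proof of Theorem \ref{perturbed}~b)}
Transposing the measure interchanges the two matrices, so we can treat
both assertions together. The factors $\xi^{|\lambda|}$ and $Z^\alpha$
do not affect the ranks. Without them the entries are polynomials in
$\alpha$ that do not depend on $\xi$. It is enough to find a minor of
order $2^\ell$ that is not the zero polynomial.

If $\theta\ge3$ is an integer, such a minor exists by the proof of
Theorem \ref{converse}, which is the case $\alpha=1$.

Let $\theta\notin\Z$. By the branching rule
\cite[VI, (6.24) and (7.14$'$)]{Mac}, $P_\lambda(x_1,x_2,\dots)$ has
degree $\lambda_1$ in $x_1$, with leading coefficient
$P_{\bar\lambda}(x_2,\dots)$, where
$\bar\lambda=(\lambda_2,\lambda_3,\dots)$. Hence
\[
\lim_{\alpha\to\infty}\alpha^{-\lambda_1}\xi^{-|\lambda|}W^\alpha(\lambda)
=q^{((\theta-z)\lambda_1+\theta|\bar\lambda|)/2}\,
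\frac{[z-\theta]_{\bar\lambda}}{H'(\bar\lambda)}\,
\frac{[z']_\lambda}{H(\lambda)}.
\]
For $\lambda=\lambda(n,I)$ the number $\lambda_1$ depends only on $n$,
and $\bar\lambda$ depends only on $I$. So the limit has the form
\eqref{product}, with $r_i$ replaced by the first ratio in
\eqref{ratios}. The factors $a(n)$ and $b(I)$ are again nonzero by
\eqref{nondeg}. Since $\theta\notin\Z$, this ratio has degree $L_i$.
By Lemma \ref{lower} the limit matrix has rank $2^\ell$, which gives
the required minor. \qed

\end{document}
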